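\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We answer two old questions about spectrally invariant algebras in the
negative. A dense, spectrally invariant Banach $*$-subalgebra of a
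$C^*$-algebra of infinite stable rank can have stable rank one, and the
stable rank can drop even for convolution-dominated matrices. This settles
a problem of Swan. A $\Psi^*$-algebra of pseudodifferential operators in the
sense of Gramsch need not be submultiplicative, and need not contain the
propagators of its time-dependent Hamiltonians. As an application we obtain
a Fr\'echet--Lie group without an exponential function.
\end{abstract}

\title[The Limits of Spectral Invariance]{The Limits of Spectral Invariance
for Algebras of Matrices and Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebra of operators on a Hilbert space is spectrally invariant, or
inverse-closed, if it contains the inverse of each of its elements that is
invertible as an operator. The model is Wiener's lemma for convolution
operators. Beals~\cite{Beals} proved spectral invariance for the
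pseudodifferential operators with symbols in $S^0_{0,0}$,
Baskakov~\cite{Bask} for convolution-dominated matrices, and
Sj\"ostrand~\cite{Sjo} for the non-smooth symbols in $M^{\infty,1}$.
Gr\"ochenig, Pfeuffer and Toft~\cite{GPT} showed that the last two results
survive in the quasi-Banach algebras $\cC^p$ and $M^{\infty,p}$, $p<1$, and
that invertibility may be tested on spaces other than the Hilbert space.

Such theorems are valued because they transfer information. A problem is
solved in a $C^*$-algebra, and spectral invariance then produces a solution
with good decay or with a good symbol. This works for resolvents, Riesz
projections and dual frames, and also for projective modules and $K$-theory.
Two questions about the reach of this principle go back to the papers that
founded the abstract theory.

The first is due to Swan~\cite{Swan}. In 1977 he proved that the Bass stable
rank of a dense inverse-closed subalgebra is at most that of the ambient
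Banach algebra, and he asked whether the two are equal.

The second concerns the $\Psi^*$-algebras, which Gramsch~\cite{Gramsch}
introduced in 1984 as the abstract form of a pseudodifferential calculus.
Can the topology of every $\Psi^*$-algebra be defined by submultiplicative
seminorms? If so, Dyson series would always converge, and spectral invariance
would control time-dependent evolution equations as well as stationary ones.

In this paper we show that both answers are negative, and that they remain
negative for convolution-dominated matrices and for pseudodifferential
operators, respectively.

We need a few definitions to state the results. A tuple $(a_1,\dots,a_n)$ in a
unital algebra $\cA$ is \emph{unimodular} if $\cA a_1+\dots+\cA a_n=\cA$. The
(Bass) \emph{stable rank} $\sr\cA\in\bN\cup\{\infty\}$ is the least $n$ such
that for every unimodular $(a_1,\dots,a_n,b)$ some tuple
$$
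(a_1+c_1b,\dots,a_n+c_nb),\qquad c_1,\dots,c_n\in\cA,
$$
is unimodular. For $0<p\le1$, the algebra $\cC^p(\bZ^d)$ of
\emph{convolution-dominated matrices} consists of all $(a_{kl})_{k,l\in\bZ^d}$
with $|a_{kl}|\le h(k-l)$ for some $h\in\ell^p(\bZ^d)$. We write $\cL(Z)$ for
the bounded operators on a space $Z$.

\begin{tm}[Stable rank]\label{tm:swan}
\leavevmode
\begin{itemize}
\item[(i)] There are a separable unital $C^*$-algebra $\cB$ and a Banach
$*$-algebra $\cA$, continuously embedded in $\cB$ as a dense inverse-closed
$*$-subalgebra, such that
$$
\sr\cA=1\qquad\text{and}\qquad\sr\cB=\infty .
$$
\item[(ii)] Let $0<p\le1$. There is a quasi-Banach $*$-algebra of matrices
$\cR\subseteq\cC^p(\bZ^3)$, which is a Banach algebra for $p=1$, such that
$\cR$ is inverse-closed in $\cL(\ell^q(\bZ^3))$ for all $q\in[p,\infty]$ and
$\sr\cR=1$, whereas the closure of $\cR$ in $\cL(\ell^2(\bZ^3))$ has stable
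rank at least two.
\end{itemize}
\end{tm}

A \emph{$\Psi^*$-algebra} is an inverse-closed unital $*$-subalgebra of
$\cL(H)$, $H$ a Hilbert space, with a Fr\'echet space topology that is finer
than the norm topology and makes the product and the involution continuous.
It is \emph{submultiplicative} if its topology is given by seminorms with
$\nu(AB)\le\nu(A)\nu(B)$.

\begin{tm}[Submultiplicativity and evolution]\label{tm:psi}
For every $d\ge1$ there is a $\Psi^*$-algebra $\Psi$ of pseudodifferential
operators on $L^2(\bR^d)$ with symbols in $S^0_{0,0}$, containing all operators
with Schwartz symbols, that has the following properties.
\begin{itemize}
\item[(i)] If $A\in\Psi$ is invertible on one of the modulation spaces
$M^q(\bR^d)$, $0<q\le\infty$, then $A^{-1}\in\Psi$.
\item[(ii)] $\Psi$ is not submultiplicative.
\item[(iii)] There are self-adjoint $X,Y\in\Psi$ such that the unitary
solution of
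\begin{equation}\label{eq:schr}
iU'(t)=\big(X+\tanh(t)\,Y\big)U(t),\qquad U(0)=I,
\end{equation}
satisfies $U(t)\notin\Psi$ for almost every $t\in\bR$.
\item[(iv)] There is a matrix $T$ whose only non-zero entries are
$T_{n+1,n}\in\{2^{-n}X,2^{-n}Y\}$, $n\ge1$, such that $I-T$ is invertible on
$\ell^2(\bN,L^2(\bR^d))$ and the entries of $(I-T)^{-1}$ form an unbounded
subset of $\Psi$.
\end{itemize}
\end{tm}

By contrast, the holomorphic functional calculus gives $e^{-itA}\in\Psi$ for
every constant Hamiltonian $A\in\Psi$. Part (iv) says that Wiener's lemma fails
for matrices with entries in $\Psi$, even under exponential decay.

The invertible elements of a $\Psi^*$-algebra form a Lie group. Thus
Theorem~\ref{tm:psi} also answers the questions, originating with
Milnor~\cite{Milnor}, whether every Lie group modelled on a complete locally
convex space is regular, and whether it has an exponential function;
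see~\cite{Neeb}.

\begin{cor}[Lie groups]\label{cor:lie}
The Fr\'echet--Lie group $\Psi^\times$ is not regular. A semidirect product
$C^\infty([-1,1],\Psi^\times)\rtimes\bR$ is a Fr\'echet--Lie group without an
exponential function.
\end{cor}

\textbf{Methods.} The algebra $\cB$ consists of continuous functions on
$[0,1]$ with values in a simple $C^*$-algebra, and its stable rank is large
only because such functions can have zeros. We construct a dense subalgebra
whose non-zero elements have no zeros in $(0,1]$. It is built from analytic
functions, not of the central variable $t$, but of $t\Phi$, where $\Phi$ is an
operator close to $1$ whose spectrum is an interval. One value of such a
function determines it. A quasi-analytic completion keeps this property and is
inverse-closed.

Theorem~\ref{tm:psi} rests on a dimension count. Start with finitely many
polynomials in two non-commuting variables, and form products, geometric
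series and linear combinations a bounded number of times. The resulting terms
of degree $N$ span a space of dimension $e^{o(N)}$. The terms of degree $N$ in
the Dyson series of \eqref{eq:schr} span a space of dimension $2^N$. This gap
leaves room for seminorms in which every geometric series converges and the
Dyson series diverges. We then realize these series as asymptotic expansions
of pseudodifferential operators.

\vspace{3mm}
\textbf{Related results.} For the connection between matrix algebras and
symbol classes see~\cite{GR08}, and for the quasi-Banach case
also~\cite{CG}. The theorems of~\cite{GPT} enter our proofs in
Theorem~\ref{tm:swan}(ii) and Theorem~\ref{tm:psi}(i).

The previous work on Swan's problem gives positive results. Corach and
Su\'arez~\cite{CS} obtained estimates for commutative algebras.
Badea~\cite{Badea} proved equality for dense Fr\'echet $*$-subalgebras of
$C^*$-algebras that are closed under the $C^\infty$-functional calculus of
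self-adjoint elements. Nica~\cite{Nica} proved that the connected and the
general stable rank are always preserved. Theorem~\ref{tm:swan} shows that the
holomorphic calculus cannot replace the smooth one in Badea's theorem. It also
shows that the equality of the Bass and the topological stable rank for
$C^*$-algebras~\cite{HV} does not extend to symmetric Banach $*$-algebras.

Submultiplicativity has been verified for many particular calculi, see
e.g.~\cite{GS,LMN}, and it is automatic for commutative
algebras~\cite{Turpin}. The closest earlier example is that of
\.Zelazko~\cite{Zel}, an abstract Fr\'echet algebra with an open group of units
that is not submultiplicative. Gl\"ockner and Neeb~\cite{GN} gave sufficient
conditions for the unit group of an algebra with continuous inversion to be
regular. We are not aware of earlier counterexamples to the questions above,
but we have not surveyed the most recent preprints on stable rank or on
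infinite-dimensional Lie groups.

\vspace{3mm}
Section~2 lists the known facts that we use. Section~3 contains the proof of
Theorem~\ref{tm:swan}, and Section~4 the proofs of Theorem~\ref{tm:psi} and
Corollary~\ref{cor:lie}. Two standard lemmas are proved in the appendix.

\section{Preliminaries}

All algebras are complex, and a subalgebra of a unital algebra contains its
unit. We write $\cA^\times$ for the group of invertible elements and
$\cA_0^\times$ for its identity component.

\subsection{Inverse-Closedness and Stable Rank}

\begin{lemma}\label{lem:radius}
Let $\cA$ be a Banach algebra that is a dense subalgebra of a Banach algebra
$\cB$. If the spectral radius in $\cA$ satisfies $r_\cA(f)\le\|f\|_\cB$ for all
$f\in\cA$, then $\cA$ is inverse-closed in $\cB$.
\end{lemma}

\begin{proof}
If $f\in\cA\cap\cB^\times$, choose $g\in\cA$ with $\|1-gf\|_\cB<1$ and
$\|1-fg\|_\cB<1$. Then $gf$ and $fg$ are invertible in $\cA$, and so is $f$.
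\end{proof}

The stable rank does not increase when we pass to a quotient. The topological
stable rank $\tsr\cB$ of a Banach algebra is the least $n$ for which the
unimodular $n$-tuples are dense. For a unital $C^*$-algebra $\cB$ we have
$\sr\cB=\tsr\cB$ by~\cite{HV}. By~\cite{Rie83}, this number is $1$ if and only
if $\cB^\times$ is dense, in which case left invertible elements are
invertible, and it is $\infty$ if $\cB$ contains two isometries with orthogonal
ranges. A pair $(a,b)$ in a $C^*$-algebra is unimodular if and only if
$a^*a+b^*b$ is invertible.

\subsection{Two Simple $C^*$-Algebras}

Let $\cU=\bigotimes_{j\ge1}M_2(\bC)$ be the UHF algebra of type $2^\infty$, and
let $\cU_n$ be the product of its first $n$ factors. The group $\cU^\times$ is
connected and dense. Let $\cO_2$ be the Cuntz algebra. For a fixed irrational
$\theta$, let $A_\theta$ be the rotation algebra, generated on $\ell^2(\bZ)$ by
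the shift and the diagonal matrix with entries $e^{2\pi i\theta j}$.

\begin{prop}\label{prop:fibre}
Let $F=E\otimes\cU$, where $E=\cO_2$ or $E=A_\theta$.
\begin{itemize}
\item[(i)] For $b\in F$ and $\ep>0$ there is a projection $e$ in the closed
left ideal $\overline{Fb}$ with $\|b-be\|<\ep$.
\item[(ii)] For every non-zero projection $e\in F$, the map $v\mapsto v+1-e$
induces a bijection between the components of $(eFe)^\times$ and those of
$F^\times$.
\item[(iii)] If $E=\cO_2$, then all non-zero projections in $F$ are
Murray--von Neumann equivalent, and $\sr F=\infty$.
\item[(iv)] If $E=A_\theta$, then $\sr F=1$ and $F^\times$ is not connected.
\end{itemize}
\end{prop}

These facts are standard. For $E=\cO_2$ the algebra $F$ is simple and purely
infinite with trivial $K$-theory, so (ii) and (iii) follow from~\cite{Cuntz}.
For $E=A_\theta$ it is simple, has stable rank one by~\cite{Putnam}, and has
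$K_1(F)\ne0$. Hence both groups of components in (ii) are identified with
$K_1(F)$ by~\cite{Rie87}. In both cases $F$ has real rank zero~\cite{BP,EE}.
Therefore $\overline{b^*Fb}$ has an approximate unit of projections~\cite{BP},
which gives (i).

\subsection{Matrices and Pseudodifferential Operators}

The Weyl operator of a symbol $\mathfrak a$ on $\bR^{2d}$ is
$$
\mathfrak a^wu(s)=\iint\mathfrak a\Big(\frac{s+s'}2,\xi\Big)u(s')
e^{2\pi i(s-s')\cdot\xi}\,ds'\,d\xi .
$$
For $m\in\bZ$ let $\cG^m$ be the Fr\'echet space of all $\mathfrak a^w$ with
$$
\sup_{z\in\bR^{2d}}(1+|z|)^{-m}|\partial^\alpha\mathfrak a(z)|<\infty
\qquad\text{for all }\alpha .
$$
Thus $\cG^0$ corresponds to $S^0_{0,0}$. Each $\cG^m$ is closed under adjoints,
composition $\cG^m\times\cG^{m'}\to\cG^{m+m'}$ is continuous, and $\cG^0$ embeds
continuously in $\cL(L^2)$; see~\cite[Sections 18.5, 18.6]{Hor}. By Beals's
theorem~\cite{Beals}, $\cG^0$ is inverse-closed in $\cL(L^2)$.

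We refer to~\cite{GPT} for the modulation spaces. We only need that $M^2=L^2$,
that $S^0_{0,0}\subseteq M^{\infty,p}$ for all $p>0$, and the following result.

\begin{tm}[{\cite[Theorems 1.2 and 3.14]{GPT}}]\label{tm:GPT}
Let $0<p\le1$ and $p\le q\le\infty$.
\begin{itemize}
\item[(i)] The quasi-Banach $*$-algebra $\cC^p(\bZ^d)$ is inverse-closed in
$\cL(\ell^q(\bZ^d))$.
\item[(ii)] If $\mathfrak a\in M^{\infty,p}(\bR^{2d})$ and $\mathfrak a^w$ is
invertible on $M^q(\bR^d)$, then it is invertible on $L^2(\bR^d)$.
\end{itemize}
\end{tm}

\section{Stable Rank of Spectrally Invariant Algebras}

Throughout this section $F=E\otimes\cU$ is one of the two algebras in
Proposition~\ref{prop:fibre}. We identify $\cU$ with $1\otimes\cU$ and set
$$
\cB=\{f\in C([0,1],F):f(0)\in\cU\}.
$$
A norm without a subscript is a $C^*$-norm. We call a subalgebra of $\cB$
\emph{zero-free} if each of its non-zero elements satisfies $f(t)\ne0$ for all
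$t\in(0,1]$. Theorem~\ref{tm:swan} will follow from the next statement.

\begin{tm}\label{tm:zerofree}
\leavevmode
\begin{itemize}
\item[(i)] There is a Banach $*$-algebra $\cA$ that is continuously embedded in
$\cB$ as a dense, inverse-closed, zero-free $*$-subalgebra.
\item[(ii)] Every dense, inverse-closed, zero-free $*$-subalgebra of $\cB$ has
stable rank one.
\end{itemize}
\end{tm}

\subsection{Construction of a zero-free algebra}

Put $F_n=E\otimes\cU_n$. Let $e_j$ be the projection $\mathrm{diag}(0,1)$ in
the $j$-th factor of $\cU$, and define
$$
\Phi_n=\exp\Big(-\sum_{j>n}2^{-j}e_j\Big),\qquad n\ge1 .
$$
By binary expansion, the spectrum of $\Phi_n$ is the interval
$I_n=[\exp(-2^{-n}),1]$. Since $\Phi_n$ involves only the factors $j>n$, the
$C^*$-algebra generated by $F_n$ and $\Phi_n$ is $C(I_n,F_n)$. For
$g\in C([0,1],F_n)$ and $t\in[0,1]$, let $g(t\Phi_n)\in F$ be the element that
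corresponds to $s\mapsto g(ts)$. Then $(\iota_ng)(t)=g(t\Phi_n)$ defines an
isometric $*$-homomorphism $\iota_n:C([0,1],F_n)\to C([0,1],F)$, and
\begin{equation}\label{eq:value}
\|(\iota_ng)(t)\|=\max_{s\in tI_n}\|g(s)\|,\qquad (\iota_ng)(0)=g(0).
\end{equation}

Let $\Omega_n=\{z\in\bC:\dist(z,[0,1])<1/n\}$. We define $\cA_n\subseteq\cB$ as
the set of all $\iota_ng$, where $g:\Omega_n\to F_n$ is bounded and holomorphic
and $g(0)\in\cU_n$. With the norm
$$
\|\iota_ng\|_n=\sup_{z\in\Omega_n}\|g(z)\|
$$
it is a Banach $*$-algebra. Its involution corresponds to
$g^*(z)=g(\bar z)^*$.

\begin{lemma}\label{lem:chain}
Let $f\in\cA_n$ and $m\ge n$. Then $f\in\cA_m$,
$$
\|f\|\le\|f\|_m\le\|f\|_n,\qquad\text{and}\qquad
\lim_{m\to\infty}\|f\|_m=\|f\| .
$$
The union of the algebras $\cA_n$ is dense in $\cB$.
\end{lemma}

\begin{proof}
Write $\Phi_n=\Phi_m\sum_\pi\lambda_\pi\pi$, where $\pi$ runs over the minimal
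projections of the unital algebra generated by $e_{n+1},\dots,e_m$ and
$0<\lambda_\pi\le1$. These projections commute with $F_n$ and $\Phi_m$. For
$f=\iota_ng$ we therefore have $f=\iota_m\tilde g$ with
\begin{equation}\label{eq:connect}
\tilde g(z)=\sum_\pi g(\lambda_\pi z)\,\pi .
\end{equation}
Indeed, this is clear for polynomials $g$ and follows in general by uniform
approximation on $[0,1]$. The set $\Omega_m$ is convex and contains $0$, so
$\lambda_\pi\Omega_m\subseteq\Omega_m$. Hence $f\in\cA_m$ and
$\|f\|\le\|f\|_m\le\sup_{\Omega_m}\|g\|$. The last quantity is at most
$\|f\|_n$ and tends to $\max_{[0,1]}\|g\|=\|f\|$.

The constants in $\bigcup_n\cU_n$ and the functions $t^kv$, with $k\ge1$ and
$v\in\bigcup_nF_n$, span a dense subspace of $\cB$. The constants lie in
$\bigcup_n\cA_n$, and
\begin{equation}\label{eq:dense}
\iota_m(z^kv)(t)=t^kv\,\Phi_m^k\longrightarrow t^kv
\end{equation}
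uniformly in $t$ as $m\to\infty$.
\end{proof}

Diagonal maps like \eqref{eq:connect} are familiar from the construction of
simple inductive limits of $C^*$-algebras, see e.g.~\cite{Good}. Here they move
points so little that the limit $\cB$ is far from simple. They remove zeros
only from analytic functions, and the next lemma lets us keep this effect in a
completion.

\begin{lemma}\label{lem:montel}
For every $n$ there is $\delta_n>0$ with the following property. If
$g:\Omega_n\to F$ is holomorphic, $\|g\|\le1$ on $\Omega_n$, and
$\|g\|\le\delta_n$ on $tI_n$ for some $t\in[1/n,1]$, then $\|g\|\le1/n$ on
$[0,1]$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to treat scalar functions. If the claim
fails, there are $t_k\in[1/n,1]$ and holomorphic $g_k$ with $|g_k|\le1$ on
$\Omega_n$, $|g_k|\le1/k$ on $t_kI_n$, and $\max_{[0,1]}|g_k|>1/n$. Along a
subsequence, $t_k\to t>0$ and $g_k\to g$ locally uniformly. The limit $g$
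vanishes on the interval $tI_n$ but not identically, which is impossible.
\end{proof}

Fix $1=M_1\le M_2\le\cdots$ with $M_{n+1}\ge1/\delta_n$, and define
\begin{equation}\label{eq:A}
\cA=\Big\{\sum_{n\ge1}f_n:\ f_n\in\cA_n,\ \sum_{n\ge1}M_n\|f_n\|_n<\infty\Big\}
\subseteq\cB .
\end{equation}
Let $\|f\|_\cA$ be the infimum of $\sum_nM_n\|f_n\|_n$ over all such
representations of $f$.

\begin{proof}[Proof of Theorem~\ref{tm:zerofree}(i)]
We have $\|f\|\le\|f\|_\cA$. The space $\cA$ is the quotient of an
$\ell^1$-sum of Banach spaces by a closed subspace, so it is complete. Its norm
is $*$-invariant. It is submultiplicative by Lemma~\ref{lem:chain} and the
inequality $M_{\max(n,m)}\le M_nM_m$. The same lemma shows that $\cA$ is dense.

Let $f=\sum_nf_n$ be as in \eqref{eq:A}, and put
$s_m=f_1+\dots+f_m\in\cA_m$.

\emph{Inverse-closedness.} For $m\ge k$ we have
$\|s_m\|_m\le\|s_k\|_m+\sum_{n>k}\|f_n\|_n$. Letting first $m\to\infty$ and then
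$k\to\infty$, we obtain $\limsup_m\|s_m\|_m\le\|f\|$. Given $\rho>\|f\|$, choose
$k$ with $\|s_m\|_m\le\rho$ for all $m\ge k$. For $m>k$ also
$\|s_{m-1}\|_m\le\rho$, and hence
$$
\|s_m^L-s_{m-1}^L\|_m
=\Big\|\sum_{j=0}^{L-1}s_m^jf_ms_{m-1}^{L-1-j}\Big\|_m
\le L\rho^{L-1}\|f_m\|_m .
$$
The representation $f^L=s_k^L+\sum_{m>k}(s_m^L-s_{m-1}^L)$ now gives
$$
\|f^L\|_\cA\le M_k\rho^L+L\rho^{L-1}\sum_{m>k}M_m\|f_m\|_m .
$$
Thus $r_\cA(f)\le\|f\|$, and Lemma~\ref{lem:radius} applies.

\emph{Absence of zeros.} Suppose that $f(t)=0$ for some $t>0$. After scaling,
$\sum_nM_n\|f_n\|_n\le1$. Then $s_n=\iota_ng_n$ with $\|g_n\|\le1$ on
$\Omega_n$, and by \eqref{eq:value}
$$
\max_{tI_n}\|g_n\|=\|s_n(t)-f(t)\|\le1/M_{n+1}\le\delta_n .
$$
Lemma~\ref{lem:montel} yields $\|s_n\|\le1/n$ for all $n\ge1/t$. Hence $f=0$.
\end{proof}

\subsection{Reduction of unimodular pairs}

We first work at a single point of $[0,1]$. For $a,b\in F$ put
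$$
C(a,b)=\{c\in F:a+cb\in F_0^\times\}.
$$

\begin{lemma}\label{lem:reduce}
Let $a,b\in F$ be such that $h=a^*a+b^*b$ is invertible.
\begin{itemize}
\item[(i)] Any two points of $C(a,b)$ are joined by a path in $C(a,b)$.
\item[(ii)] If $b\ne0$ and $ah^{-1}a^*\ne1$, then $C(a,b)$ is not empty.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=\overline{Fb}$.

(i) We may assume that $b\ne0$. Let $c_0,c_1\in C(a,b)$ and $u_0=a+c_0b$. Since
$a+cb=u_0(1+u_0^{-1}(c-c_0)b)$, we may also assume that $a=1$ and $c_0=0$.

By Proposition~\ref{prop:fibre}(i) there is a non-zero projection $e\in J$ such
that the segment from $1+c_1b$ to $1+z$, where $z=c_1be$, lies in $F^\times$.
Since $z(1-e)=0$, the element $(1-e)z$ has square zero, and
$$
1+ez+s(1-e)z=(1+ez)\big(1+s(1-e)z\big),\qquad0\le s\le1 .
$$
The second factor is always invertible, and the case $s=1$ shows that the first
is invertible too. So this is a path in $F^\times$ between $1+z$ and
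$1+ez=(e+eze)+(1-e)$. In particular $1+ez\in F_0^\times$. By
Proposition~\ref{prop:fibre}(ii) it can be joined to $1$ within
$(eFe)^\times+(1-e)$.

All three paths lie in $(1+J)\cap F_0^\times$. Since $F_0^\times$ is open and
$Fb$ is dense in $J$, we may replace their concatenation by a polygon in
$F_0^\times$ with vertices $1+c^{(j)}b$, where $c^{(0)}=c_1$ and the last
$c^{(j)}$ is $0$. The polygon with vertices $c^{(j)}$ lies in $C(1,b)$.

(ii) We first find an invertible $u\in a+J$. For $E=A_\theta$ it exists because
$\sr F=1$.

Let $E=\cO_2$. Multiplying $a$ and $b$ on the right by $h^{-1/2}$, we may assume
that $a^*a+b^*b=1$ and $aa^*\ne1$. Choose $0<\ep<\|b\|\le1$ with
$\ep^2<\|1-aa^*\|$, and a projection $e\in J$ with $\|b(1-e)\|<\ep$. Then
$e\ne0$. The element $z=a(1-e)$ satisfies
$$
z^*z\ge(1-\ep^2)(1-e),
$$
so it has a polar decomposition $z=v|z|$ in $F$ with $v^*v=1-e$. If $vv^*=1$,
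then
$$
1\ge aa^*\ge zz^*=v|z|^2v^*\ge1-\ep^2,
$$
contrary to the choice of $\ep$. Hence $1-vv^*\ne0$, and
Proposition~\ref{prop:fibre}(iii) provides $w\in F$ with $w^*w=e$ and
$ww^*=1-vv^*$. Then $v+w$ is unitary, $u=z+w=(v+w)(|z|+e)$ is invertible, and
$u-a=(w-a)e\in J$.

It remains, in both cases, to correct the component of $u$. Let $e\in J$ be a
non-zero projection. By Proposition~\ref{prop:fibre}(ii) there is
$v_1\in(eFe)^\times$ with $u_1=u(v_1+1-e)\in F_0^\times$. Since
$u_1-u=u(v_1-e)\in J$, we have $u_1\in a+J$. Any element $a+cb$ close enough to
$u_1$ lies in $F_0^\times$.
\end{proof}

The pointwise solutions are glued by an elementary selection lemma, which is
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:select}
Let $V\subseteq[0,1]\times F$ be open, and assume that every fibre
$V_t=\{c:(t,c)\in V\}$ is non-empty and path-connected. For each $c_0\in V_0$
there is a continuous $c:[0,1]\to F$ with $c(0)=c_0$ and $c(t)\in V_t$ for
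all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tm:zerofree}(ii)]
If $v\in\cB$ is an isometry, then $1-vv^*$ is a continuous path of projections.
It vanishes at $t=0$ because $\cU$ is finite, and so it vanishes identically.
It follows that one-sided invertible elements of $\cB$ are invertible.

Let $\cR$ be a dense, inverse-closed, zero-free $*$-subalgebra, and let $(a,b)$
be unimodular in $\cR$. Then $h=a^*a+b^*b$ is invertible in $\cB$, hence in
$\cR$, and so $b'=1-ah^{-1}a^*$ belongs to $\cR$. If $b=0$ or $b'=0$, then $a$
is one-sided invertible. Hence $a\in\cR^\times$, and there is nothing to prove.

Otherwise $b(t)\ne0$ and $b'(t)\ne0$ for all $t>0$. By Lemma~\ref{lem:reduce},
the sets $V_t=C(a(t),b(t))$ are path-connected, and they are non-empty for
$t>0$. The set $V_0$ contains some $c_0\in\cU$, because $\sr\cU=1$ and
$\cU^\times$ is connected. The $V_t$ are the fibres of an open set, so
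Lemma~\ref{lem:select} gives $c\in\cB$ with $a+cb\in\cB^\times$. For $c'\in\cR$
close to $c$, the element $a+c'b$ is invertible in $\cB$, and therefore in
$\cR$.
\end{proof}

\subsection{Convolution-dominated matrices and the proof of
Theorem~\ref{tm:swan}}

\begin{proof}[Proof of Theorem~\ref{tm:swan}]
(i) Take $E=\cO_2$. Evaluation at $t=1$ maps $\cB$ onto $F$, so
$\sr\cB=\infty$. By Theorem~\ref{tm:zerofree} the algebra \eqref{eq:A} has all
the required properties.

(ii) Take $E=A_\theta$, and choose a unitary $v\in F\setminus F_0^\times$. Every
$f\in\cB^\times$ satisfies $f(1)\in F_0^\times$, since $f(0)\in\cU^\times$.
Hence the function $t\mapsto tv$ is not in the closure of $\cB^\times$, and
$\sr\cB\ge2$.

We represent $\cB$ on
$\ell^2(\bZ^3)=\ell^2(\bZ)\otimes\ell^2(\bZ)\otimes\ell^2(\bZ)$. Let $A_\theta$
act on the second factor. Let $\cU$ act on the third, the $j$-th copy of
$M_2(\bC)$ acting on the $j$-th binary digit of the index. Thus $\cU_n$ consists
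of the block-diagonal matrices that repeat one block on all intervals
$[2^nl,2^n(l+1))$, $l\in\bZ$, and each $\Phi_n$ is diagonal. Finally let
$(t_i)_{i\in\bZ}$ be dense in $[0,1]$, and identify $f\in\cB$ with
$\bigoplus_if(t_i)$. This representation is faithful.

Now put
$$
\cR=\cA\cap\cC^p(\bZ^3),
$$
with the maximum of the two (quasi-)norms. This is a zero-free quasi-Banach
$*$-algebra, and a Banach algebra for $p=1$. If $f\in\cR$ is invertible on
$\ell^q$ for some $q\in[p,\infty]$, then $f^{-1}\in\cC^p\subseteq\cL(\ell^2)$ by
Theorem~\ref{tm:GPT}(i). Hence $f$ is invertible in the $C^*$-algebra $\cB$,
and then in $\cA$. So $f^{-1}\in\cR$.

In \eqref{eq:dense} it suffices to use elements $v$ that are polynomials in the
unitary generators of $A_\theta$ and their inverses, with coefficients in some
$\cU_n$. The approximants $t^kv\,\Phi_m^k$ are then band matrices with bounded
entries, and so are the constants in $\cU_n$. Hence $\cR$ is dense in $\cB$.
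Theorem~\ref{tm:zerofree}(ii) gives $\sr\cR=1$.
\end{proof}

The algebra $\cA$ in (i) is symmetric, because it is inverse-closed in a
$C^*$-algebra. By density, $\tsr\cA\ge\tsr\cB=\infty$, although $\sr\cA=1$.

\section{A Spectrally Invariant Algebra of Pseudodifferential Operators}

We first construct an algebra of formal power series in two non-commuting
variables $x,y$, and then pass to operators.

\subsection{Formal power series}

Let $\cP_n$ be the $2^n$-dimensional space spanned by the words of length $n$ in
$x,y$, and let $\cP=\bigoplus_{n\ge1}\cP_n$ be the algebra of polynomials
without constant term. We put $\cP_{\le k}=\cP_1\oplus\dots\oplus\cP_k$ and
write $|f|$ for the $\ell^1$-norm of the coefficients of $f$. This norm is
submultiplicative. The involution is determined by $x^*=x$ and $y^*=y$. For a
formal series $f$ we denote by $f_n$ its component of degree $n$, and we set
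$f_{<N}=\sum_{n<N}f_n$.

For a subspace $W\subseteq\cP$ define
$$
\Sigma W=\operatorname{span}\{fg,\ f^n:\ f,g\in W,\ n\ge1\}\supseteq W .
$$
We call $W$ \emph{small} if it is graded and
$$
H_W(r)=\sum_{n\ge1}\dim(W\cap\cP_n)\,r^n<\infty\qquad\text{for all }0<r<1 .
$$
The next lemma uses the same count as M.~Smith's theorem on the growth of
enveloping algebras~\cite{Smith}.

\begin{lemma}\label{lem:small}
If $W$ is small, then so is $\Sigma W$.
\end{lemma}

\begin{proof}
The rotations $f\mapsto\sum_n\zeta^nf_n$, $|\zeta|=1$, are automorphisms of
$\cP$ that preserve $W$. They preserve $\Sigma W$, which is therefore graded.
Let $(w_i)$ be a basis of $W$ consisting of homogeneous elements. A power
$(\sum_ic_iw_i)^n$ is a linear combination of symmetrized products of the
$w_i$, and there is one such product for each finite multiset of indices. Hence
$$
H_{\Sigma W}(r)\le H_W(r)^2+\prod_i\big(1-r^{\deg w_i}\big)^{-1}.
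$$
The product converges because $\sum_ir^{\deg w_i}=H_W(r)<\infty$.
\end{proof}

In particular $\Sigma^k\cP_{\le k}$ is small for every $k\ge1$, whereas $\cP$ is
not. We can therefore fix a degree $N_k>k$ and a linear functional $\ell_k$ of
norm one on $\cP_{N_k}$ such that, with the convention
$\ell_k(f)=\ell_k(f_{N_k})$ for formal series,
\begin{equation}\label{eq:ell}
\ell_k=0\quad\text{on }\Sigma^k\cP_{\le k}.
\end{equation}

\begin{prop}\label{prop:F}
Let $(R_k)_{k\ge1}$ be any sequence of positive numbers. There is a unital
$*$-algebra $\cF\supseteq\cP$ of formal series with a Fr\'echet space topology
such that:
\begin{itemize}
\item[(i)] the product, the involution and all maps $f\mapsto f_n$ are
continuous;
\item[(ii)] every $f\in\cF$ with $f_0\ne0$ is invertible in $\cF$;
\item[(iii)] there is a continuous seminorm $\nu$ with
$R_k|\ell_k(f)|\le\nu(f)$ for all $f\in\cF$ and all $k$.
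\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. The seminorms.} For $S\subseteq\cP$ let $\Gamma(S)$ be the
absolutely convex hull of
$$
\{fg,\ n!\,f^n:\ f,g\in S,\ n\ge1\}.
$$
The operation $\Gamma$ is monotone, commutes with increasing unions, and
satisfies $S\subseteq\Gamma(S)$. Let $1=\ep_1\ge\ep_2\ge\dots>0$ be numbers to
be chosen in Step~2, and put $S_k=\{f\in\cP_{\le k}:|f|\le\ep_k\}$. Define
$$
V_{m+1}^m=\{0\},\qquad V_k^m=\Gamma(S_k\cup V_{k+1}^m)\quad(1\le k\le m),\qquad
V_k=\bigcup_{m\ge k}V_k^m .
$$
The sets $V_k^m$ increase with $m$, and hence
\begin{equation}\label{eq:V}
V_k=\Gamma(S_k\cup V_{k+1}).
\end{equation}
Each $V_k$ is absolutely convex and invariant under the involution and the
rotations. It is absorbing, since it contains $S_j$ for all $j\ge k$. Let
$\nu_k$ be its Minkowski functional. By \eqref{eq:V} we have
$\nu_k\le\nu_{k+1}$ and
\begin{equation}\label{eq:nu}
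\nu_k(fg)\le\nu_{k+1}(f)\,\nu_{k+1}(g),\qquad
\nu_k(f^n)\le\frac{\nu_{k+1}(f)^n}{n!}.
\end{equation}

\emph{Step 2. The choice of the $\ep_k$.} Fix $k$, and write $N=N_k$ and
$\ep=\ep_{k+1}$. We require $\ep\le1/N$. Let $\pi$ be the quotient map from
$\cP$ onto the finite-dimensional algebra $\cP/\bigoplus_{n>N}\cP_n$, and let
$B_r$ be the closed ball of radius $r$ for the $\ell^1$-norm of this algebra.
The operation $\Gamma$ makes sense in the quotient and commutes with $\pi$.
Powers of order greater than $N$ vanish there, and $n!\,\ep^n\le\ep$ for
$n\le N$. Hence $\Gamma(B_\ep)\subseteq B_\ep$. Since $\pi S_j\subseteq B_\ep$
for all $j>k$, the definition of $V_{k+1}$ gives
\begin{equation}\label{eq:tail}
\pi V_{k+1}\subseteq B_\ep .
\end{equation}

Put $Z_i=\pi\Sigma^i\cP_{\le k}$. We claim that
\begin{equation}\label{eq:near}
\pi V_{k+1-i}\subseteq B_{C_i}\cap(Z_i+B_{C_i\ep}),\qquad0\le i\le k,
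\end{equation}
with constants $C_i\ge1$ that depend only on $i$ and $N$, and not on the
sequence $(\ep_j)$. For $i=0$ this follows from \eqref{eq:tail} with $C_0=1$.

Assume \eqref{eq:near} for some $i<k$. Its right-hand side also contains
$\pi S_{k-i}$. So every element of $\pi(S_{k-i}\cup V_{k+1-i})$ lies in
$B_{C_i}$ and is within $C_i\ep$ of an element of $Z_i\cap B_{2C_i}$. The
finitely many maps $(f,g)\mapsto fg$ and $f\mapsto n!\,f^n$, $n\le N$, are
bounded and Lipschitz on $B_{2C_i}$, and they send elements of $Z_i$ into
$Z_{i+1}$. Taking absolutely convex hulls and using \eqref{eq:V}, we obtain
\eqref{eq:near} for $i+1$.

By \eqref{eq:ell}, the case $i=k$ gives $|\ell_k|\le C_k\ep_{k+1}$ on $V_1$. We
choose the $\ep_{k+1}$ successively so that also $C_k\ep_{k+1}\le1/R_k$. Then
\begin{equation}\label{eq:R}
R_k|\ell_k(f)|\le\nu_1(f),\qquad f\in\cP,\ k\ge1 .
\end{equation}
Moreover $\pi V_1$ is bounded. As $N_k\to\infty$, every map $f\mapsto f_n$ is
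continuous with respect to $\nu_1$.

\emph{Step 3. The completion.} Let $\cF_+$ be the completion of $\cP$ with
respect to the norms $\nu_k$, and let $\cF=\bC\oplus\cF_+$. The product, the
involution and the maps $f\mapsto f_n$ extend continuously, and \eqref{eq:nu}
and \eqref{eq:R} remain valid on $\cF_+$. The rotations extend to a strongly
continuous action of the circle, and $f_n$ is the $n$-th Fourier coefficient of
$f$ for this action. By Fej\'er's theorem $f$ is determined by the sequence
$(f_n)$. Thus $\cF$ is an algebra of formal series, and (i) and (iii) hold. By
\eqref{eq:nu} the series $\sum_nf^n$ converges for every $f\in\cF_+$, which
proves (ii).
\end{proof}

\subsection{The Dyson series}\label{sub:dyson}

Define iterated integrals, indexed by words, by $J_\emptyset=1$ and
$$
J_{xw}(t)=\int_0^tJ_w(s)\,ds,\qquad J_{yw}(t)=\int_0^t\tanh(s)\,J_w(s)\,ds .
$$
They are real-analytic, and $|J_w(t)|\le|t|^N/N!$ if $w$ has length $N$. The
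formal solution of \eqref{eq:schr} is
$$
D(t)=\sum_{N\ge0}D_N(t),\qquad
D_N(t)=(-i)^N\sum_{w\text{ of length }N}J_w(t)\,w .
$$

\begin{lemma}\label{lem:indep}
The functions $J_w$ are linearly independent.
\end{lemma}

This is a case of the known independence of hyperlogarithms. A proof,
following~\cite{DDMS}, is given in Appendix~\ref{app}.

We now choose the numbers $R_k$. Fix a sequence of letters
$a_1,a_2,\ldots\in\{x,y\}$ such that every word of length $N\ge1$ equals
$$
w_{n,N}=a_{n+N-1}\cdots a_{n+1}a_n
$$
for infinitely many $n$. Put $\gamma_{n,N}=\prod_{j=n}^{n+N-1}2^{-j}$. For each
$k$ choose $n_k$ with $\ell_k(w_{n_k,N_k})\ne0$. By Lemma~\ref{lem:indep} the
real-analytic function $\ell_k(D(t))$ is not identically zero, so its zeros form
a null set. Hence we can take $R_k$ so large that
\begin{gather}
\big|\{t\in[-k,k]:R_k|\ell_k(D(t))|\le k\}\big|\le2^{-k},\label{eq:R1}\\
R_k\,\gamma_{n_k,N_k}\,|\ell_k(w_{n_k,N_k})|\ge k .\label{eq:R2}
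\end{gather}
From now on $\cF$ is the algebra of Proposition~\ref{prop:F} for this choice. By
\eqref{eq:R1} and the Borel--Cantelli lemma, $R_k|\ell_k(D(t))|\to\infty$ for
almost every $t$. Proposition~\ref{prop:F}(iii) then shows that
\begin{equation}\label{eq:DnotinF}
D(t)\notin\cF\qquad\text{for almost every }t\in\bR .
\end{equation}

\subsection{Realization by pseudodifferential operators}

Let $\phi\in C_c^\infty((0,1)^d)$ with $\|\phi\|_2=1$, and let $\phi_n$ be its
translate by $(n,0,\dots,0)$. The functions $\phi_n$, $n\ge1$, are orthonormal.
If $A\in\cG^{-N}$, then the composition of $A$ with multiplication by
$(1+|s|^2)^{N/2}$ lies in $\cG^0$ and is bounded on $L^2$. Consequently
\begin{equation}\label{eq:decay}
\|A\phi_n\|_2=O(n^{-N}),\qquad A\in\cG^{-N}.
\end{equation}

Let $Q_n=\langle\cdot,\phi_n\rangle\phi_{n+1}
+\langle\cdot,\phi_{n+1}\rangle\phi_n$, and define
$$
X=\sum_{n:\,a_n=x}\frac1n\,Q_n,\qquad Y=\sum_{n:\,a_n=y}\frac1n\,Q_n .
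$$
The Weyl symbol of $Q_n$ is the translate by $(n,0,\dots,0)$ of a fixed real
Schwartz function. Hence $X$ and $Y$ are self-adjoint and belong to $\cG^{-1}$.
For a polynomial $f$ we write $\hat f=f(X,Y)$. Thus $\hat f\in\cG^{-N}$ for
$f\in\cP_N$.

We say that $A\in\cL(L^2)$ has the formal series $f$ as an \emph{expansion} if
$$
\|(A-\widehat{f_{<N}})\phi_n\|_2=O(n^{-N})\qquad\text{for every }N .
$$

\begin{lemma}\label{lem:unique}
An operator has at most one expansion. For every $t$, the solution $U(t)$ of
\eqref{eq:schr} has the expansion $D(t)$.
\end{lemma}

\begin{proof}
The operators $X$ and $Y$ are tridiagonal with respect to $(\phi_n)$. For a word
$w$ of length at most $N$, the number $\langle\hat w\phi_n,\phi_{n+N}\rangle$
therefore vanishes unless $w=w_{n,N}$, and in that case it equals
$1/(n(n+1)\cdots(n+N-1))$. If $A$ has the expansion $f$, it follows that the
coefficient in $f$ of a word $w$ of length $N\ge0$ is
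$$
\lim n^N\langle A\phi_n,\phi_{n+N}\rangle,
$$
where $n\to\infty$ through the indices with $w_{n,N}=w$. This proves
uniqueness.

We have $U(t)=\sum_m\widehat{D_m(t)}$ in operator norm. Let
$K=\max(1,\|X\|,\|Y\|)$. Applying \eqref{eq:decay} to the last $N$ letters of
each word of length $m\ge N$, we obtain
$$
\sum_{m\ge N}\|\widehat{D_m(t)}\phi_n\|_2
\le C_Nn^{-N}\sum_{m\ge N}\frac{(2K|t|)^m}{m!}=O(n^{-N}).\qedhere
$$
\end{proof}

We define $\Psi$ as the set of all $A\in\cG^0$ for which there is $f\in\cF$ with
$$
r_N(A):=A-\widehat{f_{<N}}\in\cG^{-N}\qquad\text{for all }N\ge0 .
$$
By \eqref{eq:decay}, $f$ is then the expansion of $A$. So it is unique, and we
write $f=\sigma(A)$. We give $\Psi$ the topology induced by the map
\begin{equation}\label{eq:top}
A\longmapsto\big(\sigma(A),(r_N(A))_{N\ge0}\big)\in\cF\times\prod_{N\ge0}\cG^{-N}.
\end{equation}
The space $\Psi$ contains $\hat f$ for every polynomial $f$, with
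$\sigma(\hat f)=f$. It also contains every operator $A$ with a Schwartz symbol,
with $\sigma(A)=0$.

\begin{lemma}\label{lem:psi}
$\Psi$ is a $\Psi^*$-algebra, and $\sigma:\Psi\to\cF$ is a continuous
$*$-homomorphism.
\end{lemma}

\begin{proof}
The range of \eqref{eq:top} is the closed subspace defined by the equations
$r_N-r_{N+1}=\widehat{f_N}$. So $\Psi$ is a Fr\'echet space. Since $r_0(A)=A$,
it embeds continuously in $\cL(L^2)$. The involution is continuous, with
$\sigma(A^*)=\sigma(A)^*$ and $r_N(A^*)=r_N(A)^*$.

Let $A,B\in\Psi$, $f=\sigma(A)$ and $g=\sigma(B)$. Then
$$
AB-\widehat{(fg)_{<N}}=r_N(A)B+\widehat{f_{<N}}\,r_N(B)
+\sum_{\substack{i,j<N\\ i+j\ge N}}\widehat{f_i}\,\widehat{g_j}.
$$
The right-hand side is a continuous function of $(A,B)$ with values in
$\cG^{-N}$. Hence $AB\in\Psi$, $\sigma(AB)=fg$, and the product is continuous.

Assume that $A$ is invertible on $L^2$. By Beals's theorem $A^{-1}\in\cG^0$.
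Moreover $f_0\ne0$, since otherwise $\|A\phi_n\|_2\to0$. So $g=f^{-1}$ belongs
to $\cF$. The operator $I-A\,\widehat{g_{<N}}$ is in $\Psi$, and its expansion
has no terms of degree less than $N$. It therefore lies in $\cG^{-N}$, and so
does
$$
A^{-1}-\widehat{g_{<N}}=A^{-1}\big(I-A\,\widehat{g_{<N}}\big).
$$
Thus $A^{-1}\in\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:psi}]
(i) The symbol of $A$ belongs to $M^{\infty,p}$ with $p=\min(1,q)$. By
Theorem~\ref{tm:GPT}(ii), $A$ is invertible on $L^2$, and Lemma~\ref{lem:psi}
applies.

(iii) If $U(t)\in\Psi$, then $D(t)=\sigma(U(t))\in\cF$ by
Lemma~\ref{lem:unique}. By \eqref{eq:DnotinF} this happens only on a null set.

(ii) For a submultiplicative seminorm $\mu$ on $\Psi$ and $N\ge1$ we have
$$
\mu\big(\widehat{D_N(t)}\big)\le\frac{|t|^N(\mu(X)+\mu(Y))^N}{N!}.
$$
If such seminorms defined the topology, the series for $U(t)$ would converge in
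$\Psi$ for every $t$. This contradicts (iii).

(iv) Let $T_{n+1,n}=2^{-n}\widehat{a_n}$. Then
$\|T^N\|\le K^N2^{-N(N+1)/2}$ with $K=\max(\|X\|,\|Y\|)$, so $I-T$ has the
inverse $\sum_NT^N$. Its entry in position $(n+N,n)$ is
$\gamma_{n,N}\widehat{w_{n,N}}$. By \eqref{eq:R2} and
Proposition~\ref{prop:F}(iii), the continuous seminorm $\nu\circ\sigma$ is
unbounded on these entries.
\end{proof}

\subsection{Lie groups}

In a regular Lie group every smooth curve $\xi$ from $[0,1]$ to the Lie algebra
is the logarithmic derivative $\eta'\eta^{-1}$ of a smooth curve $\eta$ with
$\eta(0)=1$. In a Lie group with an exponential function every element of the
Lie algebra is the derivative at $0$ of a smooth one-parameter subgroup.
See~\cite{Milnor,Neeb}.

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
The set $\Psi^\times=\Psi\cap\cL(L^2)^\times$ is open in $\Psi$. In a Fr\'echet
algebra with an open group of units the inversion is continuous, and hence
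smooth. So $\Psi^\times$ is a Lie group with Lie algebra $\Psi$;
see~\cite{Gramsch,Glo}. A $\Psi$-valued solution of \eqref{eq:schr} on $[0,1]$
would also be a solution in $\cL(L^2)$, and would coincide with $U$. By
Theorem~\ref{tm:psi}(iii) there is no such solution. Thus $\Psi^\times$ is not
regular.

For the second claim we make the equation autonomous in the usual way. The
group $G_0=C^\infty([-1,1],\Psi^\times)$ is open in the Fr\'echet algebra
$C^\infty([-1,1],\Psi)$ and is its group of units, so it is again a Lie group.
Let
$$
\psi_t(\tau)=\frac{\tau+\tanh t}{1+\tau\tanh t}
$$
be the flow of the vector field $(1-\tau^2)\partial_\tau$ on $[-1,1]$, and put
$\alpha_tg=g\circ\psi_t$. This action of $\bR$ by automorphisms is jointly
continuous and linear in $g$, and
$\partial_t\alpha_tg=\alpha_t((1-\tau^2)\partial_\tau g)$. Hence it is smooth,
and
$$
(g,s)(h,t)=(\alpha_t(g)h,\,s+t)
$$
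makes $G_0\times\bR$ a Fr\'echet--Lie group.

Let $\xi(\tau)=-i(X+\tau Y)$. A smooth one-parameter subgroup with derivative
$(\xi,1)$ would have the form $(g_t,t)$ with $g_{s+t}=\alpha_t(g_s)g_t$.
Differentiation at $s=0$ gives $\partial_tg_t=\alpha_t(\xi)g_t$. Since
$\psi_t(0)=\tanh t$, the curve $t\mapsto g_t(0)$ would be a $\Psi$-valued
solution of \eqref{eq:schr}, and we have just seen that none exists.
\end{proof}

\appendix

\section{Proofs of two auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
By openness and compactness there are $0=t_0<\dots<t_m=1$ and
$c_1,\dots,c_m\in F$ with $c_j\in V_t$ for all $t\in[t_{j-1},t_j]$. Join
$c_{j-1}$ to $c_j$ by a path in $V_{t_{j-1}}$. This path is compact, so it lies
in $V_t$ for all $t\in[t_{j-1},t_{j-1}+\delta]$, for some
$0<\delta<t_j-t_{j-1}$. Let $c$ traverse the path during this interval and stay
at $c_j$ until the time $t_j$.
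\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
We prove independence over the field $\mathbb K$ of rational functions of
$\tanh t$, which is closed under differentiation. If
$(\alpha,\beta)\ne(0,0)$, then $\alpha+\beta\tanh t$ has no primitive in
$\mathbb K$. Indeed, $\alpha t+\beta\log\cosh t$ grows linearly at one end of
$\bR$ at least, whereas at each end an element of $\mathbb K$ either converges
or grows exponentially.

Suppose that $\sum_wc_wJ_w=0$ is a non-trivial finite relation with
$c_w\in\mathbb K$. Choose it so that the largest length $n$ of a word that
occurs is minimal, and then so that the number of words of length $n$ is
minimal. Then $n\ge1$, and we may assume that $c_{w_0}=1$ for a word $w_0$ of
length $n$. Differentiation gives
$$
\sum_w\big(c_w'+c_{xw}+c_{yw}\tanh t\big)J_w=0 .
$$
This relation contains no longer words and fewer words of length $n$, so all its
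coefficients vanish. In particular $c_w$ is constant for every $w$ of length
$n$. Let $v$ be obtained from $w_0$ by deleting the first letter. Then
$-c_v'=c_{xv}+c_{yv}\tanh t$, where $c_{xv}$ and $c_{yv}$ are constants and one
of them is $1$. This contradicts the first paragraph.
\end{proof}

\end{document}
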